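\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\vspace{1cm}\noindent{\bf\large #1}\par\nopagebreak\vspace{5mm}}
\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
\vspace{2cm}
{\Large Tachyons between BPS D-branes and Antibranes\\[2mm] after Tachyon Condensation}

\vspace{2cm}
{\bf Abstract}
\end{center}

We study D7-branes and $\bar{\mbox{D}}$7-branes which remain together after tachyon condensation in the $U(N)$ effective theory of the D9-$\bar{\mbox{D}}$9 system. For $k$ branes and $k'$ antibranes whose fluxes lie in orthogonal blocks of ranks $r$ and $r'$, we prove that the number of complex tachyons is exactly $kk'-(k-r)(k'-r')$, for all values of the moduli. We also determine the sharp lower bound on the mass squared, the number of modes which attain it, and all massless modes which mix branes with antibranes.

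\newpage

\head{1. Introduction}

Lower dimensional D-branes arise as solitons of the tachyon on a brane-antibrane system \cite{Sen}, and their charges are classified by K-theory \cite{Witten}. A spacetime description of this process should reproduce the open strings on the solitons as well. In particular, $k$ coincident D7-branes and $k'$ $\bar{\mbox{D}}$7-branes have a new tachyon with $kk'$ complex components \cite{BS}, which drives the next step of the condensation.

Suyama \cite{Suyama} derived BPS equations for the branes left by $N$ D9-$\bar{\mbox{D}}$9 pairs, and argued from the fluctuations around diagonal solutions that coincident branes carry a non-Abelian gauge multiplet. In codimension two his equations are those of non-Abelian vortices \cite{HT}. Their solutions are now classified by polynomial matrices \cite{Eto,VW}, and their zero modes are counted by an index theorem \cite{Weinberg,HT}. In all these backgrounds the fluctuation operator is a square, so there is no tachyon.

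Less is known when the background is not BPS. Fluctuations in tachyon effective actions were studied around a kink or a single vortex in \cite{HN}, and around kink-antikink pairs in \cite{kinks}. Auzzi, Eto and Vinci \cite{AEV} studied the orientational instability of block diagonal non-Abelian vortices away from the BPS coupling, numerically and at large separation. For Abelian vortices away from that coupling there are rigorous results on stability and on the Morse index, which use rotational symmetry \cite{GS}. To our knowledge, the negative modes of a solution containing both vortices and antivortices have not been counted in the theory of \cite{Suyama}.

In this paper we count them exactly. The branes and the antibranes may be arbitrary BPS and anti-BPS solutions, at any separation and without any symmetry. The number of tachyons turns out to depend only on the two charges and on the ranks of the two fluxes. It equals the string theory value $kk'$ precisely when the rank equals the charge for the branes or for the antibranes.

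Three known ideas enter the proof. The first is the supersymmetric pairing of fluctuation spectra around BPS vortices \cite{Weinberg,AGM}. The second is that unstable modes of a Yang--Mills field in two dimensions are holomorphic sections \cite{NO,AB}. The Morse theory of \cite{AB} was extended to holomorphic Higgs fields in \cite{WW}, but our Higgs field is not holomorphic. The third is the description of open strings by the cohomology of complexes \cite{complexes}. The new steps are the three identities (\ref{Hodge}), (\ref{squares}) and (\ref{Yukawa}).

The plan of the paper is the following. Section 2 reviews the BPS branes and states the result. The action for the fluctuations is derived in section 3, and the lowest mass is found in section 4. The number of tachyons is bounded from above in section 5 and from below in section 6. Massless modes are determined in section 7, and section 8 contains discussions.

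\head{2. BPS branes and antibranes}

For fields which depend only on $z=x^1+ix^2$ and $\bar z$, the energy per unit worldvolume in \cite{Suyama} is, up to the factor $1/g^2$,
\begin{equation}
\mathcal E=\int d^2x\ \tr\Bigl[\frac12F^2+D_iT^\dagger D_iT+\frac12(TT^\dagger-\zeta)^2\Bigr]. \label{energy}
\end{equation}
Here $T$ is an $N\times N$ matrix, $D_i=\partial_i-iA_i$ is a $U(N)$ covariant derivative, $F=F_{12}$ and $\zeta>0$. The second $SU(N)$ gauge field of the D9-$\bar{\mbox{D}}$9 system is set to zero in the solutions of \cite{Suyama}. We keep it frozen, so the $U(N)$ acting on $T$ from the right is a global flavor symmetry. All our results are statements about (\ref{energy}).

By a BPS solution we mean a smooth solution of
\begin{equation}
(D_1+iD_2)T=0,\qquad F+TT^\dagger-\zeta=0,\qquad TT^\dagger\to\zeta\quad(|x|\to\infty). \label{BPS}
\end{equation}
By the Bogomolny bound, no compactly supported fluctuation lowers its energy.

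We regard $T$ as a map from the trivial flat flavor bundle $W$ to the color bundle $E$. On every bundle which appears below we define
\begin{equation}
b=\frac{D_1+iD_2}{\sqrt2},\qquad b^\dagger=-\frac{D_1-iD_2}{\sqrt2}.
\end{equation}
Then $b^\dagger b+bb^\dagger=-D_iD_i$, and $[b,b^\dagger]$ is the curvature of that bundle. Sections annihilated by $b$ are called holomorphic. We write $\la\ ,\ \ra$ and $\|\ \|$ for the $L^2$ product and norm, and $H^m$ for the Sobolev spaces defined with covariant derivatives. The BPS equations become
\begin{equation}
[b,T]=0,\qquad [b,b^\dagger]+TT^\dagger=\zeta\quad\mbox{on }E. \label{algebra}
\end{equation}

We need three properties of the solutions.

\vspace{3mm}
{\it Rank of the flux.} Let
\begin{equation}
v=\zeta-T^\dagger T,\qquad G=[b^\dagger,T],\qquad
\psi=\begin{pmatrix}v\\ G\end{pmatrix}:\ W\to W\oplus E .
\end{equation}
From (\ref{algebra}) we have $[b^\dagger,v]=-T^\dagger G$, $[b,T^\dagger]=-G^\dagger$ and $[b,G]=Tv$. These give
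\begin{equation}
\bigl(-\tfrac12\Delta+\zeta\bigr)v=v^2+G^\dagger G=\psi^\dagger\psi . \label{veq}
\end{equation}
Apply the strong maximum principle to $\lambda^\dagger v\lambda$ for a constant vector $\lambda$. This function is either positive everywhere or identically zero. In the second case $v\lambda=G\lambda=0$, so $T\lambda$ is covariantly constant. Hence
\begin{equation}
T^\dagger T\le\zeta, \label{Tbound}
\end{equation}
and the solution is the direct sum of a vacuum and an $r\times r$ solution with $v>0$ everywhere. Since $F$ and $v$ have the same eigenvalues, $r$ is the rank of $F(x)$ at any point. We say that the $r\times r$ solution has {\it full rank}. From now on $(A,T)$ denotes such a solution.

\vspace{3mm}
{\it Decay.} Outside a large disc the function $U=-\log\det(T^\dagger T/\zeta)\ge0$ satisfies $\Delta U=2\,\tr\, v\ge\zeta U$ and tends to zero. Thus $U$ and $v$ decay exponentially. Since $F$ and $T$ are bounded, elliptic estimates in local Coulomb gauges bound all covariant derivatives of $T$. By interpolation and $T^\dagger G=-[b^\dagger,v]$, the fields $v,F,G$ decay exponentially with all their derivatives.

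\vspace{3mm}
{\it Holomorphic frame.} The columns of $T$ form a holomorphic frame near infinity, which extends $E$ to the Riemann sphere. Every holomorphic bundle on the sphere is a sum of line bundles \cite{Gro}. So $E$ has a holomorphic frame $f_1,\dots,f_r$ on the plane, and there are integers $k_i$, such that the Gram matrix of the $z^{k_i}f_i$ and its inverse are bounded near infinity. In this frame $T$ is a polynomial matrix. Its determinant has degree
\begin{equation}
k=k_1+\dots+k_r,
\end{equation}
which is the number of D7-branes, and its zeros are their positions.

We have $k_i\ge1$ for all $i$. Otherwise the dual section $f_i^*$ would be a bounded holomorphic section of $E^*$. This bundle has negative curvature because $F>0$, so $|f_i^*|^2$ would be bounded and strictly subharmonic on the plane, which is impossible. In particular $r\le k$. Every pair $1\le r\le k$ is realized by diagonal sums of the Abelian vortices of \cite{Taubes}.

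By invertible polynomial changes of the frames of $E$ and $W$, we can bring $T$ to the Smith normal form $\diag(p_1,\dots,p_r)$. The polynomials $p_i(z)$ are its invariant factors.

\vspace{3mm}
Complex conjugation turns branes into antibranes. Take two BPS solutions $(A,T)$ and $(A',T')$ of full ranks $r,r'\ge1$ with $r+r'\le N$, and use primes for all quantities of the second one. Since the field equations preserve the block diagonal form,
\begin{equation}
\mathcal A=\diag(A,\,-\bar A',\,0),\qquad \cT=\diag(T,\,\bar T',\,\sqrt\zeta\cdot1) \label{background}
\end{equation}
is an exact static solution. It describes $k$ D7-branes and $k'$ $\bar{\mbox{D}}$7-branes. We label the three blocks by $+,-,0$.

\vspace{3mm}
\noindent{\bf Theorem.} {\it The fluctuations around (\ref{background}) have the following properties.

\vspace{1mm}
\noindent{\rm (A)} The number of complex modes with $m^2<0$ is
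\begin{equation}
n=kr'+k'r-rr'=kk'-(k-r)(k'-r'). \label{count}
\end{equation}
Thus the Morse index of the solution is $2n$.

\vspace{1mm}
\noindent{\rm (B)} All modes satisfy $m^2\ge-2\zeta$. The number of complex modes with $m^2=-2\zeta$ is
\begin{equation}
\mu=\sum_{i=1}^r\sum_{j=1}^{r'}\deg\gcd(p_i,p'_j). \label{mu}
\end{equation}
It is nonzero if and only if a brane and an antibrane have the same position.

\vspace{1mm}
\noindent{\rm (C)} The massless modes which mix the blocks $+$ and $-$ form a space of complex dimension $rr'$. They are the flavor rotations.}

\head{3. Action for the fluctuations}

Let $a_i$ and $t$ be the fluctuations of $\mathcal A_i$ and $\cT$, and let $\mathcal F$ be the background field strength. The quadratic part of (\ref{energy}) is
\begin{align}
\mathcal E_2=\int d^2x\ \tr\Bigl[&\frac12(D_1a_2-D_2a_1)^2-i\mathcal F[a_1,a_2]+|D_it-ia_i\cT|^2\nonumber\\
&+2\,\re\,(it^\dagger a_iD_i\cT)+\frac12(t\cT^\dagger+\cT t^\dagger)^2-(\zeta-\cT\cT^\dagger)tt^\dagger\Bigr].
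\end{align}
With $c=(a_1-ia_2)/\sqrt2$, the kinetic terms define the norm $\|c\|^2+\|t\|^2$. A fluctuation is orthogonal to the gauge orbit when
\begin{equation}
\mathcal G=D_ia_i+i(t\cT^\dagger-\cT t^\dagger)
\end{equation}
vanishes. We use the background gauge and set $Q=\mathcal E_2+\frac12\|\mathcal G\|^2$. Integration by parts gives
\begin{align}
Q={}&\|D_ic\|^2-2\la c,[\mathcal F,c]\ra+\la c,\{\cT\cT^\dagger,c\}\ra
+\|D_it\|^2-\la t,(\zeta-\cT\cT^\dagger)t\ra\nonumber\\
&+2\|t\cT^\dagger\|^2+4\,\re\,\bigl\la t,\ ic\,[b,\cT]-ic^\dagger[b^\dagger,\cT]\bigr\ra . \label{Q}
\end{align}
The masses $m^2$ are the eigenvalues of $Q$ relative to the kinetic norm. The components of the gauge field along the branes decouple. Their mass operator $-D_iD_i+\{\cT\cT^\dagger,\cdot\,\}$ is positive.

The form $Q$ is a sum over unordered pairs of blocks. The pairs which do not involve $-$ are fluctuations of the BPS solution $\diag(T,\sqrt\zeta\cdot1)$, and those which do not involve $+$ are fluctuations of an anti-BPS solution. On these $Q\ge\mathcal E_2\ge0$. Hence all tachyons lie in the mixed pair $\{+,-\}$. We write its fields as
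\begin{equation}
s=t_{+-},\qquad s'=(t^\dagger)_{+-},\qquad w=ic_{+-},\qquad \tilde w=(c^\dagger)_{+-}.
\end{equation}
Here $s$ is a section of $E\otimes W'$, $s'$ is a section of $W\otimes E'$, and $w,\tilde w$ are sections of $E\otimes E'$. Unprimed matrices act on the first factor and primed matrices on the second, so the two kinds commute. On $E\otimes E'$ we have
\begin{equation}
[b,b^\dagger]=2\zeta-M>0,\qquad M=TT^\dagger+T'T'^\dagger . \label{curv}
\end{equation}

We now evaluate (\ref{Q}) on these fields. On the $+-$ block, $[\mathcal F,\cdot\,]$ acts as $2\zeta-M$ and $\{\cT\cT^\dagger,\cdot\,\}$ acts as $M$. The matrix $[b^\dagger,\cT]$ has only the block $G$, and $[b,\cT]$ has only the block $-\bar G'$. So $\tilde w$ drops out of the last term of (\ref{Q}). Using $-D_iD_i=2b^\dagger b+[b,b^\dagger]=2bb^\dagger-[b,b^\dagger]$, we obtain
\begin{equation}
Q_{\rm mixed}=2\|b^\dagger\tilde w\|^2+2\zeta\|\tilde w\|^2+2H(\varphi),\qquad \varphi=(s,s',w),
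\end{equation}
where
\begin{align}
H(\varphi)={}&\|bs\|^2+\|T's\|^2+\|bs'\|^2+\|Ts'\|^2\nonumber\\
&+\|bw\|^2+\la w,(M-\zeta)w\ra+2\,\re\,\la Gs'-G's,\,w\ra . \label{H}
\end{align}
The field $\tilde w$ has $m^2\ge2\zeta$. It remains to study the Hermitian form $H$, whose eigenvalues are $m^2/2$.

\head{4. The lowest tachyon mass}

The three operators $b,T,T'$ commute, so they define a Koszul complex $C^0\to C^1\to C^2\to C^3$. Its spaces consist of the sections
\begin{align*}
C^0&:\ g\in W\otimes W', &
C^1&:\ \eta=(\alpha,e,e')\in (W\otimes W')\oplus(E\otimes W')\oplus(W\otimes E'),\\
C^2&:\ \varphi=(s,s',w), &
C^3&:\ \chi\in E\otimes E',
\end{align*}
and its differentials are
\begin{align}
d_0g&=(bg,\ Tg,\ T'g),\nonumber\\
d_1\eta&=(be-T\alpha,\ be'-T'\alpha,\ T'e-Te'),\\
d_2\varphi&=T's-Ts'-bw .\nonumber
\end{align}
We will use the adjoints
\begin{align}
d_0^\dagger\eta&=b^\dagger\alpha+T^\dagger e+T'^\dagger e',\nonumber\\
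d_1^\dagger\varphi&=(-T^\dagger s-T'^\dagger s',\ b^\dagger s+T'^\dagger w,\ b^\dagger s'-T^\dagger w),\\
d_2^\dagger\chi&=(T'^\dagger\chi,\ -T^\dagger\chi,\ -b^\dagger\chi).\nonumber
\end{align}
Let $\Box_j=d_j^\dagger d_j+d_{j-1}d_{j-1}^\dagger$. Each $\Box_j$ is $-\frac12D_iD_i+2\zeta$ plus a decaying matrix potential, so its spectrum below $2\zeta$ is discrete. By (\ref{curv}),
\begin{equation}
\Box_3=bb^\dagger+M=b^\dagger b+2\zeta . \label{box3}
\end{equation}

Let us expand $\|d_1^\dagger\varphi\|^2+\|d_2\varphi\|^2$. The terms which mix $s$ and $s'$ cancel, because $\la T^\dagger s,T'^\dagger s'\ra=\la T's,Ts'\ra$. The terms which mix $w$ with $s,s'$ combine into the commutators $G$ and $G'$, and give the last term of (\ref{H}). Finally (\ref{algebra}) gives $\|b^\dagger s\|^2+\|T^\dagger s\|^2=\|bs\|^2+\zeta\|s\|^2$, and similarly for $s'$. Therefore
\begin{equation}
H(\varphi)=\|d_1^\dagger\varphi\|^2+\|d_2\varphi\|^2-\zeta\|\varphi\|^2 . \label{Hodge}
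\end{equation}
Thus the mass operator is $2(\Box_2-\zeta)$, and $m^2\ge-2\zeta$.

The modes with $m^2\le0$ are physical. Indeed $d_2\Box_2=\Box_3d_2$ and $\Box_3\ge2\zeta$, so they satisfy $d_2\varphi=0$. They also have $\tilde w=0$, and hence
\begin{equation}
\mathcal G_{+-}=i\,d_2\varphi-b^\dagger\tilde w \label{gauge}
\end{equation}
vanishes. Since $Q=\mathcal E_2$ when $\mathcal G=0$, the negative modes of $Q$ give the Morse index of $\mathcal E$ modulo gauge transformations.

Next we compute $\ker\Box_j$. By Hodge theory it is the cohomology of the complex of smooth sections with all derivatives in $L^2$. Outside a disc $T$ is invertible, and the maps
\begin{equation}
\sigma\eta=T^{-1}e,\qquad \sigma\varphi=(-T^{-1}s,\,0,\,-T^{-1}w),\qquad \sigma\chi=(0,\,-T^{-1}\chi,\,0)
\end{equation}
satisfy $d\sigma+\sigma d=1$. Let $\rho$ be a smooth function which vanishes near that disc and equals $1$ near infinity. The chain map $1-d\rho\sigma-\rho\sigma d$ sends every smooth section to one of compact support. It is homotopic to the identity, with or without the $L^2$ conditions. So we may drop these conditions without changing the cohomology.

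On arbitrary smooth sections over the plane, $b$ is surjective. The cohomology is therefore that of the complex of holomorphic sections
\[
W\otimes W'\ \longrightarrow\ (E\otimes W')\oplus(W\otimes E')\ \longrightarrow\ E\otimes E' ,
\]
placed in degrees $0,1,2$. In the Smith normal forms this is a direct sum over $i,j$ of the complexes of entire functions
\[
g\mapsto(p_ig,\ p'_jg),\qquad (e,e')\mapsto p'_je-p_ie' .
\]
Let $\gamma=\gcd(p_i,p'_j)$. The image of the second map consists of the multiples of $\gamma$. Its kernel consists of the multiples of $(p_i/\gamma,\,p'_j/\gamma)$. So the cohomology has dimension $\deg\gamma$ in each of the degrees $1$ and $2$, and we obtain
\begin{equation}
\dim\ker\Box_1=\dim\ker\Box_2=\mu . \label{harmonic}
\end{equation}
This proves (B).

\head{5. Upper bound on the number of tachyons}

Let $\mathcal K$ be the space of square integrable holomorphic sections of $E\otimes E'$. The section $\sum P_{ij}(z)f_i\otimes f'_j$ is square integrable exactly when each $P_{ij}$ is a polynomial of degree at most $k_i+k'_j-2$. Since $k_i,k'_j\ge1$,
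\begin{equation}
\dim\mathcal K=\sum_{i,j}(k_i+k'_j-1)=n .
\end{equation}
We will show that $H(\varphi)\ge0$ whenever $w$ is orthogonal to $\mathcal K$. The idea is that such a $w$ can be removed, up to an arbitrarily small error, by a gauge transformation.

Suppose first that
\begin{equation}
\varphi=\varphi_0+d_2^\dagger\chi,\qquad \varphi_0=(s_0,s_0',0)\in H^1,\qquad \chi\in H^2 , \label{split}
\end{equation}
and put $u=d_2\varphi_0=T's_0-Ts_0'$. Since $d_1^\dagger d_2^\dagger=0$, eqs.(\ref{box3}) and (\ref{Hodge}) give
\begin{align*}
H(\varphi)&=H(\varphi_0)+2\,\re\,\la u,(\Box_3-\zeta)\chi\ra+\la\Box_3\chi,(\Box_3-\zeta)\chi\ra\\
&=H(\varphi_0)+2\,\re\,\la bu,b\chi\ra+2\zeta\,\re\,\la u,\chi\ra
+\|b^\dagger b\chi\|^2+3\zeta\|b\chi\|^2+2\zeta^2\|\chi\|^2 .
\end{align*}
By (\ref{H}) and the parallelogram law,
\[
H(\varphi_0)=\|bs_0\|^2+\|bs_0'\|^2+\tfrac12\|T's_0+Ts_0'\|^2+\tfrac12\|u\|^2 .
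\]
Completing the squares, we find
\begin{align}
H(\varphi)={}&\Bigl(\|bs_0\|^2+\|bs_0'\|^2-\frac{\|bu\|^2}{3\zeta}\Bigr)+\frac12\|T's_0+Ts_0'\|^2\nonumber\\
&+\frac12\|2\zeta\chi+u\|^2+3\zeta\Bigl\|b\chi+\frac{bu}{3\zeta}\Bigr\|^2+\|b^\dagger b\chi\|^2 . \label{squares}
\end{align}
Now $bu=T'bs_0-Tbs_0'$, so (\ref{Tbound}) gives $\|bu\|^2\le2\zeta(\|bs_0\|^2+\|bs_0'\|^2)$. The first bracket in (\ref{squares}) is therefore at least $\frac13(\|bs_0\|^2+\|bs'_0\|^2)$, and $H(\varphi)\ge0$.

Now let $\varphi=(s,s',w)\in H^1$ be arbitrary with $w\perp\mathcal K$. For $\epsilon>0$ define
\begin{equation}
\chi_\epsilon=-(bb^\dagger+\epsilon)^{-1}bw\in H^2,\qquad
w_\epsilon=-b^\dagger\chi_\epsilon=b^\dagger b\,(b^\dagger b+\epsilon)^{-1}w . \label{approx}
\end{equation}
The kernel of $b^\dagger b$ is $\mathcal K$. By the spectral theorem, $w_\epsilon\to w$ and $bw_\epsilon\to bw$ in $L^2$ as $\epsilon\to0$. Since the curvature is bounded, this is convergence in $H^1$. The field $\varphi_\epsilon=(s,s',w_\epsilon)$ has the form (\ref{split}), with
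\begin{equation}
s_0=s-T'^\dagger\chi_\epsilon,\qquad s_0'=s'+T^\dagger\chi_\epsilon . \label{s0}
\end{equation}
Hence $H(\varphi)=\lim H(\varphi_\epsilon)\ge0$.

Thus $H$ is nonnegative on a subspace of codimension $n$, and there are at most $n$ tachyons.

\head{6. Construction of the tachyons}

To show that there are $n$ tachyons we build trial states from the orientational zero modes of the branes and of the antibranes.

For the single solution $(A,T)$, consider sections $\xi=(\alpha,e)$ of $W\oplus E$ which have all derivatives in $L^2$ and satisfy
\begin{equation}
be=T\alpha,\qquad b^\dagger\alpha+T^\dagger e=0 . \label{zero}
\end{equation}
A $k$-dimensional space $Z$ of solutions is obtained as follows. Take $f=\sum P_i(z)f_i$ with $\deg P_i\le k_i-1$. These sections form a $k$-dimensional space and satisfy $|f|=O(1/|z|)$. With $\rho$ as in section 4, put $g_0=\rho T^{-1}f$. Then
\[
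(\alpha_0,e_0)=(-bg_0,\ f-Tg_0)
\]
has compact support and satisfies the first equation in (\ref{zero}). The operator $b^\dagger b+T^\dagger T$ on $W$ has no kernel and its essential spectrum starts at $\zeta$, so it is invertible. Let
\[
g=g_0+(b^\dagger b+T^\dagger T)^{-1}(b^\dagger\alpha_0+T^\dagger e_0),\qquad \xi=(-bg,\ f-Tg).
\]
This $\xi$ solves both equations. If $\xi=0$, then $g$ is an entire function in $L^4$, so $g=0$ and $f=0$. Thus $\dim Z=k$. In the same way we obtain a space $Z'$ of dimension $k'$ for $(A',T')$.

Applying $b$ to the second equation in (\ref{zero}) gives
\begin{equation}
\bigl(-\tfrac12\Delta+\zeta\bigr)\alpha=v\alpha+G^\dagger e=\psi^\dagger\xi . \label{alphaeq}
\end{equation}
The Green function of $-\frac12\Delta+\zeta$ is the positive function $K(x)=\frac1\pi K_0(\sqrt{2\zeta}\,|x|)$. So (\ref{veq}) and (\ref{alphaeq}) can be written as convolutions,
\begin{equation}
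v=K*(\psi^\dagger\psi),\qquad \alpha=K*(\psi^\dagger\xi). \label{conv}
\end{equation}

Now take
\[
\xi=(\alpha,e)\in Z\otimes\mathbb C^{r'},\qquad \xi'=(\alpha',e')\in\mathbb C^{r}\otimes Z',
\]
where $\mathbb C^r$ and $\mathbb C^{r'}$ are the constant sections of $W$ and $W'$. Such pairs form a space of dimension $kr'+k'r$. Define $\eta=(\alpha+\alpha',e,e')\in C^1$. By (\ref{zero}),
\[
d_0^\dagger\eta=0,\qquad d_1\eta=(-T\alpha',\ -T'\alpha,\ T'e-Te') .
\]
Expanding the norms, we get
\begin{equation}
\|d_1\eta\|^2-\zeta\|\eta\|^2=-\la\xi,v'\xi\ra-\la\xi',v\xi'\ra
-2\,\re\bigl(\la T^\dagger e,T'^\dagger e'\ra+\zeta\la\alpha,\alpha'\ra\bigr). \label{expand}
\end{equation}
Each term is a double integral with the kernel $K$. The first equation in (\ref{conv}) and its primed version give
\begin{align*}
\la\xi,v'\xi\ra&=\iint d^2x\,d^2y\ K(x-y)\,|\psi'(y)\xi(x)|^2,\\
\la\xi',v\xi'\ra&=\iint d^2x\,d^2y\ K(x-y)\,|\psi(x)\xi'(y)|^2 .
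\end{align*}
For the last term we use $T^\dagger e=-b^\dagger\alpha$ and $T'^\dagger e'=-b^\dagger\alpha'$, and then (\ref{alphaeq}) and (\ref{conv}):
\begin{align*}
\la T^\dagger e,T'^\dagger e'\ra+\zeta\la\alpha,\alpha'\ra
&=\bigl\la\alpha,\bigl(-\tfrac12\Delta+\zeta\bigr)\alpha'\bigr\ra
=\bigl\la K*(\psi^\dagger\xi),\ \psi'^\dagger\xi'\bigr\ra\\
&=\iint d^2x\,d^2y\ K(x-y)\,\bigl(\psi'(y)\xi(x)\bigr)^\dagger\bigl(\psi(x)\xi'(y)\bigr).
\end{align*}
In the last step we used the fact that $\psi$ and $\psi'$ act on different factors. The integrals converge absolutely, because $K$ is integrable and $\psi,\psi'$ are bounded. The three terms combine into a square,
\begin{equation}
\|d_1\eta\|^2-\zeta\|\eta\|^2=-\iint d^2x\,d^2y\ K(x-y)\,
\bigl|\psi'(y)\xi(x)+\psi(x)\xi'(y)\bigr|^2 . \label{Yukawa}
\end{equation}
This has the form of an attractive Yukawa interaction, and it is exact at every separation.

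Suppose that (\ref{Yukawa}) vanishes. Then the expression inside the square is zero for all $x,y$. Its $W'$ component at a fixed point $y_0$ reads
\[
v'(y_0)\xi(x)=-\psi(x)\alpha'(y_0).
\]
Since $v'(y_0)$ is invertible, $\xi=\psi\lambda$ for a constant $\lambda\in\mathbb C^r\otimes\mathbb C^{r'}$. Since $\psi(x)$ is injective, it follows that $\xi'=-\psi'\lambda$. So the null space of (\ref{Yukawa}) has dimension at most $rr'$. On a complement of it the right-hand side is strictly negative, and in particular $\eta\ne0$. We have thus found a space $Y\subset C^1$ with
\begin{equation}
\dim Y\ge kr'+k'r-rr'=n,\qquad d_0^\dagger\eta=0,\qquad \la\eta,\Box_1\eta\ra<\zeta\|\eta\|^2
\end{equation}
for all nonzero $\eta\in Y$.

It remains to pass from $C^1$ to $C^2$. The spectral projection of $\Box_1$ onto $[0,\zeta)$ is injective on $Y$. It preserves the condition $d_0^\dagger\eta=0$, because $d_0^\dagger\Box_1=\Box_0d_0^\dagger$. Hence $\Box_1$ has at least $n$ independent eigenvectors in $\ker d_0^\dagger$ with eigenvalues in $[0,\zeta)$. By (\ref{harmonic}), at least $n-\mu$ of them have positive eigenvalues. On these $\Box_1=d_1^\dagger d_1$, so $d_1$ maps them injectively to eigenvectors of $\Box_2$ with the same eigenvalues. Together with the $\mu$ elements of $\ker\Box_2$, this gives at least $n$ eigenvalues of $\Box_2$ below $\zeta$.

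Therefore there are at least $n$ tachyons. With the result of section 5, this proves (A).

\head{7. Massless modes}

Let $\varphi=(s,s',w)$ satisfy $(\Box_2-\zeta)\varphi=0$. We first show that $w\perp\mathcal K$. By section 5, projecting the third component onto $\mathcal K$ is injective on the space of tachyons. By (A) it is also surjective. So there is a combination $\varphi_-$ of tachyons such that the third component of $\varphi-\varphi_-$ is orthogonal to $\mathcal K$. Then $0\le H(\varphi-\varphi_-)=H(\varphi_-)$, which forces $\varphi_-=0$.

We can therefore use the approximation (\ref{approx}), and $H(\varphi_\epsilon)\to H(\varphi)=0$. By (\ref{squares}) and the inequality after it, the fields
\[
bs_0,\qquad bs_0',\qquad T's_0+Ts_0',\qquad 2\zeta\chi_\epsilon+u,\qquad b\chi_\epsilon
\]
all tend to zero in $L^2$. Moreover
\[
\la\chi_\epsilon,(2\zeta-M)\chi_\epsilon\ra=\|w_\epsilon\|^2-\|b\chi_\epsilon\|^2
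\]
is bounded, and $2\zeta-M>0$ everywhere. So a subsequence of $\chi_\epsilon$ converges weakly in $L^2_{\rm loc}$ to a section $\chi$. In the limit (\ref{s0}) holds with $\chi$ in place of $\chi_\epsilon$, and
\[
b\chi=0,\qquad w=-b^\dagger\chi,\qquad T's_0=-\zeta\chi,\qquad Ts_0'=\zeta\chi .
\]
Away from the finitely many zeros of $\det T\det T'$ we write $\chi=TT'h$, where $h$ is a holomorphic section of $W\otimes W'$. Then
\begin{equation}
s=-\zeta Th+T'^\dagger\chi,\qquad s'=\zeta T'h-T^\dagger\chi,\qquad w=-b^\dagger\chi . \label{Jacobi}
\end{equation}

By (\ref{H}), the third component of $(\Box_2-\zeta)\varphi$ is $(b^\dagger b+M-\zeta)w+Gs'-G's$. Using $b\chi=0$ and (\ref{curv}), we find
\begin{align*}
(b^\dagger b+M-\zeta)w&=-\zeta b^\dagger\chi+(GT^\dagger+G'T'^\dagger)\chi,\\
Gs'-G's&=\zeta(GT'+G'T)h-(GT^\dagger+G'T'^\dagger)\chi .
\end{align*}
The sum is $-\zeta TT'b^\dagger h$. It must vanish, so $h$ is both holomorphic and antiholomorphic, and hence constant.

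Conversely, let $h$ be constant. Then (\ref{Jacobi}) is the sum of the flavor rotation $\delta\cT=\cT\Lambda$ with $\Lambda_{+-}=-\zeta h$, and the gauge transformation $\delta\cT=i\theta\cT$ with $\theta_{+-}=-i\chi$. Here $\Lambda$ is antihermitian and $\theta$ is hermitian. So it solves the linearized field equations. It has $\tilde w=0$ and $d_2\varphi=-2\zeta\chi+\Box_3\chi=0$, so the gauge condition (\ref{gauge}) holds. It can be rewritten as
\begin{equation}
\varphi=\bigl(-v'Th,\ \ vT'h,\ \ -(GT'+G'T)h\bigr),
\end{equation}
which decays exponentially and is nonzero for $h\neq0$. Thus there are exactly $rr'$ massless modes. This proves (C).

\head{8. Discussions}

Consider first $k$ coincident branes and $k'$ antibranes at the same point, each built on its own D9-$\bar{\mbox{D}}$9 pair. Then $r=k$, $r'=k'$ and $p_i=p'_j=z$, so
\begin{equation}
n=\mu=kk' .
\end{equation}
All the tachyons have $m^2=-2\zeta$, and they form one bifundamental multiplet of the unbroken $U(k)\times U(k')$ symmetry. This is the tachyon content of the D7-$\bar{\mbox{D}}$7 system in string theory. In general $n\ge1$, so the solution (\ref{background}) is always unstable, and $n$ falls short of $kk'$ by $(k-r)(k'-r')$. For instance, $N=2$ gives only $k+k'-1$ tachyons.

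The case $N=2$ allows a formal check of (\ref{count}), which is not used in the proof. Configurations of zero total charge, modulo gauge transformations, should have the homotopy type of the loop space $\Omega SU(2)$. Its Poincar\'e series is $1/(1-q^2)$. The solutions (\ref{background}) with $k=k'$ form a family $\mathbb{CP}^1\times\mathbb C^k\times\mathbb C^k$, where the first factor is the flavor orientation and the others are the positions. Their Morse index is $4k-2$. Adding the vacuum, the Morse--Bott series is
\begin{equation}
1+\sum_{k\ge1}(1+q^2)\,q^{4k-2}=\frac1{1-q^2},
\end{equation}
in exact agreement.

The values of the masses are not those of string theory. With the choice $\zeta=1/2\alpha'$ of \cite{Suyama}, the lowest value is $-1/\alpha'$, which is twice the string value. Also, the string tachyon becomes massive beyond a critical separation \cite{BS}, whereas by (A) the number of tachyons here does not change with the separation. Like the mismatch of the tensions found in \cite{Suyama}, these are limitations of the two-derivative action.

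We have not treated fluctuations of the second gauge field, or the intersecting branes of \cite{Suyama}. The equations for the latter again define commuting operators, so a longer Koszul complex is available. It would be interesting to see whether it leads to a similar count.

\end{document}
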